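\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{Lifetime of the Scaling Solution for Bose-Einstein Condensates in Time Dependent Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the scaling solution for a condensate in a modulated anisotropic harmonic trap remains accurate for times that grow as a power of $\mu/\hbar\bar\omega$, where the usual energy estimates stop at its logarithm. The error in the wave function, phase included, is of order $(\hbar\bar\omega/\mu)^{2/3}$ throughout. The only stability condition bears on a finite system of ordinary differential equations for the classical gas. We verify it for periodic shape oscillations, slow and of any amplitude or weak and of any frequency, outside a set of frequencies of small measure.
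\end{abstract}
\maketitle

A condensate in a modulated harmonic trap is usually described by the scaling solution of Castin and Dum \cite{CD} and of Kagan, Surkov and Shlyapnikov \cite{KSS}, in which the cloud is only dilated. Experiments on collective oscillations follow many periods, so one would like to know for how long this description holds. The error was estimated in \cite{CD} by linearizing the Gross-Pitaevskii equation and assuming linear stability. For an isotropic trap this gave $(\hbar\omega/\mu)^{1/3}$ times an integral that grows with time. The stability assumption can fail \cite{CD97,KM}, and recent refinements of the scaling equations are likewise limited by the excitation of higher modes \cite{MAR}. The rigorous methods for hydrodynamic limits, namely WKB expansions \cite{GRE} and modulated energies \cite{LZ}, rely on Gronwall's inequality. For a cloud that keeps oscillating they lose a factor $e^{C\omega t}$ and stop at $\omega t\sim\ln(\mu/\hbar\omega)$. We know of no estimate for this problem beyond that time. Here we reach a power of $\mu/\hbar\omega$ for the full nonlinear equation, with no symmetry assumed. We show that the linear stability of the quantum motion follows from that of finitely many classical modes, and we then establish the latter for most periodic motions.

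We consider $N$ atoms with coupling constant $g>0$ in the potential $\frac12\sum_j m\omega_j^2(t)r_j^2$. For $t\le0$ the trap is static and the condensate is in its ground state, with chemical potential $\mu$. The scaling factors obey
\begin{equation}\label{lambda}
\ddot\lambda_j=\frac{\omega_j^2(0)}{\lambda_j\lambda_1\lambda_2\lambda_3}-\omega_j^2(t)\lambda_j ,
\end{equation}
with $\lambda_j=1$ for $t\le0$. Let $\bar\omega$ be the geometric mean of the $\omega_j(0)$, and set
\[
\eps=\frac{\hbar\bar\omega}{\mu},\qquad
\tau=\int_0^t\frac{\bar\omega\,dt'}{\lambda_1\lambda_2\lambda_3},\qquad
x_j=\frac{r_j}{\lambda_j}\sqrt{\frac{m\omega_j^2(0)}{2\mu}} .
\]
The exact transform of \cite{CD},
\[
\Phi(\vec r,t)=\sqrt{\frac{\mu}{Ng\lambda_1\lambda_2\lambda_3}}\,
\exp\Big(-\frac{i\tau}{\eps}+i\sum_j\frac{m r_j^2\dot\lambda_j}{2\hbar\lambda_j}\Big)\,u(x,\tau),
\]
turns the Gross-Pitaevskii equation for the wave function $\Phi$ into
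\begin{equation}\label{GP}
i\eps\partial_\tau u=-\frac{\eps^2}{2}\nabla\!\cdot G\nabla u+(|u|^2-\rho)u,\qquad \rho=1-|x|^2,
\end{equation}
where $G(\tau)$ is diagonal with entries $\lambda_1\lambda_2\lambda_3\,\omega_j^2(0)/(2\bar\omega^2\lambda_j^2)$. The initial value is the positive stationary solution $u_0\le1$. The scaling approximation is $u(\tau)\simeq u_0$. We assume that the $\lambda_j$ do not depend on $\eps$, stay bounded above and away from zero, and have bounded derivatives of every order. Then $\tau$ is comparable to $\bar\omega t$, and $G$ is uniformly positive with bounded derivatives. Constants $c,C>0$ may depend on these bounds. We write $\|\cdot\|$ for $L^2$ norms and $\rho_\pm=\max(\pm\rho,0)$.

We first look at the classical gas. Small perturbations $r$ of its density and $\psi$ of its velocity potential obey, in the unit ball $B$,
\begin{equation}\label{hydro}
\partial_\tau r=\cL\psi,\qquad \partial_\tau\psi=-r,\qquad \cL=-\nabla\!\cdot\rho G\nabla .
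\end{equation}
The operator $\cL$ does not raise the degree of a polynomial, a property used for static and rotating traps in \cite{STR,SC}. It is symmetric in $L^2(B)$, so it also preserves the space $V_n$ of polynomials of degree $n$ orthogonal to all those of lower degree. For $G=1$ its eigenvalues on $V_n$ are $n(n+3)-l(l+1)\ge2n$, with $0\le l\le n$. Comparison of quadratic forms gives, on $V_n$,
\begin{equation}\label{block}
cn\le\cL\le Cn^2,\qquad \pm\partial_\tau^k\cL\le C\,|\partial_\tau^kG|\,\cL .
\end{equation}
Let $\Gamma(n,T)$ be the largest norm, in $L^2(B)\times L^2(B)$, of the propagator of (\ref{hydro}) between two times of $[0,T]$, on polynomials of degree at most $n$. This number involves only a finite system of ordinary differential equations, which does not contain $\eps$. The energy inequality gives $\Gamma(n,T)\le C(1+n)e^{CT}$ for every modulation.

At the edge of the cloud the quantum pressure creates a layer of width $\ell=\eps^{2/3}$, well understood in a static trap \cite{DPS,GP}. It is described by the Hastings-McLeod solution of
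\begin{equation}\label{PII}
\nu''+z\nu-\nu^3=0 .
\end{equation}
This function is positive and increasing. It satisfies $\nu^2=z+O(z^{-2})$ as $z\to+\infty$ and $\nu\sim\sqrt2\,\mathrm{Ai}(-z)$ as $z\to-\infty$. Both asymptotics hold in complex sectors, so they may be differentiated \cite{HM}. We let the layer follow $G(\tau)$:
\begin{equation}\label{A0}
A_0=\sqrt s\,\nu(z),\qquad z=\rho/s,\qquad s^3=2\eps^2(x\cdot Gx+\rho^2).
\end{equation}

\emph{Theorem 1.} For every $\delta>0$ there is $\theta>0$ such that the following holds for small $\eps$. If
\begin{equation}\label{hyp}
T\le\eps^{-\theta}\qquad\text{and}\qquad\Gamma(\eps^{-\delta},T)\le\eps^{-1/100},
\end{equation}
then for all $0\le\tau\le T$
\begin{equation}\label{main}
\|u(\tau)-A_0(\tau)\|\le C\eps^{4/5},\qquad \|u(\tau)-u_0\|\le C\eps^{2/3}.
\end{equation}

The second bound follows from the first, since $\|A_0-\sqrt{\rho_+}\|\le C\ell$. For an arbitrary modulation, (\ref{hyp}) holds up to $T=c\ln(1/\eps)$. When $\Gamma$ grows polynomially, it holds up to a power of $1/\eps$.

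The proof has two parts, as is usual in nonlinear geometric optics \cite{GRE}. We construct a solution up to an error $\eps^M$, for any fixed $M$. We then show that the linearized Gross-Pitaevskii flow amplifies errors by no more than a fixed power of $1/\eps$. The second part replaces Gronwall's inequality.

We use the notation
\[
q=\eps^{-\theta},\qquad w=\sqrt{\rho^2+\ell^2},\qquad \cB=\{\rho>-q\ell\}.
\]
For a parameter $Q\ge1$, the statement $f=O_Q(bw^p)$ means that on $\cB$, for $\tau\le T+1$,
\[
|\partial_x^\beta\partial_\tau^kf|\le C_{\beta k}\,b\,w^p\,(Q/w)^{|\beta|}\,Q^{3k}\qquad\text{for all }\beta,k .
\]
Each $Q$ below is a power of $q$. Exponents written $C$ are numerical and do not depend on $\theta$, although prefactors may. We choose $\theta$ last, so that the finitely many factors $Q^C$ and the polynomial degrees that occur are below both $\eps^{-1/1000}$ and $\eps^{-\delta}$. We abbreviate $\Gamma=\Gamma(\eps^{-\delta},T)$. Extending the time interval by one unit costs only a factor of the order of the degree.

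We seek $u=A_0\exp(\alpha+i\phi/\eps)$ in $\cB$, with $\alpha$ and $\phi$ real. Define
\[
Df=A_0^{-2}\nabla\!\cdot(A_0^2G\nabla f),\qquad \cK=2A_0^2-\tfrac{\eps^2}{2}D,\qquad
\cP(\alpha,\phi)=(2\partial_\tau\alpha+D\phi,\ \partial_\tau\phi+\cK\alpha).
\]
Equation (\ref{GP}) is equivalent to the continuity and Bernoulli equations $\cN(\alpha,\phi)=0$, where
\begin{align}
\cN={}&\Big(2\partial_\tau\ln A_0,\ \ A_0^2-\rho-\frac{\eps^2\,\nabla\!\cdot G\nabla A_0}{2A_0}\Big)+\cP(\alpha,\phi)\nonumber\\
&+\Big(2\nabla\alpha\cdot G\nabla\phi,\ \ \tfrac12\nabla\phi\cdot G\nabla\phi+A_0^2(e^{2\alpha}-1-2\alpha)-\tfrac{\eps^2}{2}\nabla\alpha\cdot G\nabla\alpha\Big).\label{N}
\end{align}
The asymptotics of $\nu$ give
\begin{equation}\label{comp}
\frac{A_0^2}{w}-1=O_1\Big(\frac{q^C\ell}{w}\Big),\qquad
\partial_\tau\ln A_0=O_1\Big(\frac{q^C\ell}{w}\Big),\qquad
\nabla\ln A_0^2-\frac{\nabla\rho}{w}=O_1\Big(\frac{q^C\ell}{w^2}\Big).
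\end{equation}
We start from $\alpha=0$ and
\[
\phi_0=\frac{\eps^2\,\partial_\tau s}{2s^2}\,\Psi(z),\qquad
\Psi(z)=\int_z^\infty\Big(\frac{2\nu'^2}{\nu^2}-\frac{\nu''}{\nu}\Big)dz' .
\]
Since $\Psi=O(1/z)$ at $+\infty$, we have $\phi_0=O_1(q^C\eps^2/w)$. Equation (\ref{PII}) implies $(\nu^2\Psi')'=z(\nu^2)'-\nu^2$.

To evaluate $\cN(0,\phi_0)$, regard $A_0$ and $\phi_0$ as functions of $\rho$ and of smooth coefficients. Only a derivative in $\rho$ costs a factor $1/w$. Moreover $\nabla\rho\cdot G\nabla\rho=2s^3/\eps^2-4\rho^2$. In the first component, the term of $D\phi_0$ with two $\rho$ derivatives and the coefficient $2s^3/\eps^2$ cancels $2\partial_\tau\ln A_0$. In the second, the corresponding term of the quantum pressure cancels $A_0^2-\rho$, by (\ref{PII}). What remains is
\begin{equation}\label{start}
\cN(0,\phi_0)=O_1\big(q^C\eps^2w^{-2},\ q^C\eps^2w^{-1}\big).
\end{equation}
We say that a residual has size $b$ if it is $O_Q(bw^{-2},bw^{-3/4})$, and that a pair $(\alpha,\phi)$ has size $b$ if it is $O_Q(bw^{-7/4},b)$. Thus (\ref{start}) has size $q^C\eps^{11/6}$, and $(0,\phi_0)$ has size $q^C\eps^{4/3}$.

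To improve on (\ref{start}) we must invert $\cK$ and $D$, which we do with barriers. For a function $\beta(\rho)$, in a strip $\rho\le\rho_*$,
\[
D\beta=4(x\cdot Gx)(\beta''+d\,\beta'),\qquad d=\frac{2\nu'}{s\nu}\,\big(1+O(\rho)\big)+O(1).
\]
The ratio $2\nu'/\nu$ is positive, behaves as $1/z$ at $+\infty$, and is bounded below for $z\le0$. For $\rho_*$ small and $C_0$ large we therefore have $d\ge(1-\theta/2)/(\rho+C_0\ell)$ when $0\le\rho\le\rho_*$, and $d\ge c/\ell$ when $\rho\le0$. Let $\beta_p=(\rho+C_0\ell)^p$ for $\rho\ge0$, continued by its tangent line for $\rho<0$. Then, on $\cB$,
\begin{align}
&D\beta_\theta\ge c(\rho_++\ell)^{\theta-2}-C\,1_{\rho>\rho_*}, &&|\beta_\theta|\le Cq^{1/3},\label{bar1}\\
&\cK\beta_{-7/4}\ge c\,w^{-3/4}, &&0<\beta_{-7/4}\le Cq^Cw^{-7/4}.\label{bar2}
\end{align}
In (\ref{bar2}) the drift term has the favorable sign in the strip and gives the bound for $\rho<0$. For $\rho\ge0$ the term $2A_0^2\beta\ge c(\rho+\ell)\beta$ dominates $\eps^2\beta''$ once $C_0$ is large. The barriers are $C^{1,1}$, which suffices for the maximum principle \cite{GT}. Note also that $\ell^\theta=q^{-2/3}$.

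We impose a vanishing radial derivative on $\partial\cB$, only in order to select inverses. For $Q\ge q^C$ we claim that
\begin{align}
\cK\alpha=O_Q(w^{-3/4})\quad&\Longrightarrow\quad\alpha=O_Q(q^Cw^{-7/4}),\label{ell1}\\
D\phi+\mathsf m(\tau)/w=O_Q(w^{-2}),\ \ \phi(0,\tau)=0\quad&\Longrightarrow\quad\phi,\ \mathsf m=O_Q(q^C).\label{ell2}
\end{align}
In (\ref{ell2}) the number $\mathsf m$ is one of the unknowns. Both problems have index zero, so these estimates also give unique solvability.

The pointwise bound in (\ref{ell1}) follows from (\ref{bar2}), since $\beta_{-7/4}$ increases outward. For (\ref{ell2}), suppose that $\mathsf m>C'q$ with $C'$ large. Then $\phi-Cq\beta_\theta$ is a strict supersolution with a positive radial derivative on $\partial\cB$, and it could have no minimum. The case $\mathsf m<-C'q$ is symmetric. Hence $|\mathsf m|\le C'q$ and $|D\phi|\le Cqw^{-2}$. Comparison with $\pm Cq^2\beta_\theta$ in the strip shows that $\max\phi$ and $\min\phi$ are approached within $Cq^C$ in the core $\rho\ge\rho_*$. Harnack's inequality in the core, applied to $\max\phi-\phi$ and to $\phi-\min\phi$, then bounds the oscillation of $\phi$ by $Cq^C$.

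For the spatial derivatives we rescale a ball of radius $w/Q$ to unit size. The operator $D$ becomes uniformly elliptic with bounded smooth coefficients, and the interior and oblique derivative estimates apply \cite{GT}. The same is true of $\cK$ where $w^3\le\eps^2Q^2$, a region that contains $\partial\cB$. Elsewhere $\cK/w$ is a small multiple of such an operator plus a smooth potential bounded below by $c$. Its interior $H^k$ estimates, obtained by differentiating and integrating by parts against a cutoff, are uniform in that multiple. Time derivatives follow by induction, since a derivative falling on the coefficients costs at most $q^CQ^2\le Q^3$. This proves (\ref{ell1}) and (\ref{ell2}).

We can now solve $\cP(\alpha,\phi)=f$ approximately. Let $f=(f_1,f_2)$ have size $1$, and suppose that it is static with $f_1=0$ for $\tau\le0$. Solve $\cK\alpha=f_2$, and then $D\phi+\mathsf m/w=f_1-2\partial_\tau\alpha$. The remainder is
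\[
f-\cP(\alpha,\phi)=(\mathsf m/w,\,F),\qquad F=-\partial_\tau\phi ,
\]
where $\mathsf m$ and $F$ are $O_Q(Q^{C_1})$ and vanish for $\tau\le0$. Take $h=Q^{-C_2}$ and a smooth cutoff $\chi(\rho/h)$, zero for $\rho\le h$ and one for $\rho\ge2h$. Let $P$ be the Chebyshev expansion of $\chi F$ on $[-2,2]^3$, truncated at degree $(Q/h)^2$ in each variable. A derivative of $\chi F$ costs at most $Q/h$, so $\chi F-P$ and all its derivatives are smaller than any power of $1/Q$. Also $(1-\chi)F=O_Q(Q^{C_1}h^{3/4}w^{-3/4})$. For large $C_2$ the residual $(0,F-P)$ thus has size $1/Q$, with the same $Q$. We repeat the procedure on it, at most $1/\theta$ times, and add up the results. This gives a pair of size $Q^C$ whose remainder is $(\mathsf m/w,P)$ plus a term of size $\eps$. Here $P$ is a polynomial of degree $n\le Q^C$, and $\mathsf m,P=O_Q(Q^C)$.

The polynomial remainder is removed by the classical gas. Solve
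\[
\partial_\tau r-\cL\psi=\mathsf m,\qquad\partial_\tau\psi+r=P,
\]
with $r=\psi=0$ for $\tau\le0$. Duhamel's formula bounds $r$ and $\psi$ in $L^2(B)$ by $\Gamma Q^C$. Markov's inequality and the equations themselves then give $r,\psi=O_{Q'}(\Gamma Q')$ with $Q'=Q^C$. These bounds extend to $\cB$ because $q\ell\ll n^{-2}$. By (\ref{comp}),
\begin{equation}\label{match}
D\psi+\frac{\cL\psi}{w}=O_{Q'}\Big(\frac{\Gamma Q'^C\ell}{w^2}\Big),\qquad
\cK\frac{r}{2w}-r=O_{Q'}\Big(\frac{\Gamma Q'^C\ell}{w}\Big).
\end{equation}
Adding $(r/2w,\psi)$ we obtain, with $Q$ raised to a fixed power, a pair of size $\Gamma Q^C$ that solves $\cP(\alpha,\phi)=f$ up to size $\Gamma Q^C\eps^{1/2}$. For $\tau\le0$ this pair is static with $\phi=0$.

On pairs of size $b\le\ell^{7/4}$, the last line of (\ref{N}) is Lipschitz for the two notions of size, with constant $Q^Cb\,\ell^{-7/4}$. Indeed its four terms carry the weights $w^{-15/4}$, $w^{-2}$, $w^{-5/2}$ and $\eps^2w^{-11/2}$, and $\eps^2\le w^3$. For $b=Q^C\eps^{4/3}$ the constant is $Q^C\eps^{1/6}$. Starting from $(0,\phi_0)$, we subtract at each step the approximate solution just constructed, with $f$ the current residual. The size of the residual is multiplied by $\Gamma Q^C\eps^{1/6}\le\eps^{1/7}$. After $7M$ steps it is at most $\eps^M$, and
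\begin{equation}\label{sizes}
\alpha=O_Q(\eps^{9/5}w^{-7/4}),\qquad\phi-\phi_0=O_Q(\eps^{9/5}).
\end{equation}
From now on $Q$ is fixed. It is a power of $q$ whose exponent depends only on $M$, and we take $M\ge10$.

Let $A$ be $A_0e^\alpha$ times a smooth cutoff equal to one for $\rho\ge-q\ell/2$ and to zero for $\rho\le-3q\ell/4$. Where this cutoff varies, $A_0\le e^{-cq^{3/2}}$ is smaller than any power of $\eps$. We also cut off $\phi$ between the support of $A$ and $\partial\cB$. Define $\|Z\|_\Sigma=\sum_{|\beta|+|\beta'|\le2}\|x^\beta\partial^{\beta'}Z\|$. The function $u_a=Ae^{i\phi/\eps}$ solves (\ref{GP}) on all of space up to a residual $R$, and
\begin{equation}\label{ua}
\|R\|_\Sigma\le C\eps^{M-4},\qquad\|u_a-A_0\|\le C\eps^{4/5}.
\end{equation}
The second bound follows from (\ref{sizes}) and $\|A_0\phi_0\|\le Cq^C\eps^2$ on $\cB$.

We turn to the stability of $u_a$. The linearized operator is
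\[
\cT Z=i\eps\partial_\tau Z+\tfrac{\eps^2}{2}\nabla\!\cdot G\nabla Z+(\rho-2|u_a|^2)Z-u_a^2\bar Z .
\]
We shall prove, with a numerical exponent independent of $M$, that
\begin{equation}\label{stab}
\sup_{[0,T]}\|Z\|\le\eps^{-C}\Big(\|Z(0)\|+\sup_{[0,T]}\|\cT Z\|\Big).
\end{equation}
The drive can change the energy of a fast quasiparticle at a rate of order one, which is why energy estimates fail. It hardly changes the number of such quasiparticles, a familiar adiabatic invariant \cite{PAR}. We control this number by a Fourier analysis in time, and the slow modes by (\ref{hydro}).

Write $Z=e^{i\phi/\eps}(a+iy/\eps)$ and $Y=(a,y)$, with $a$ and $y$ real. The equation $\cT Z=0$ becomes $\cJ\partial_\tau Y=\cH Y$, where
\begin{gather*}
\cJ Y=(-y,a),\qquad \cH Y=\big((H+2A^2)a+Vy,\ \ \eps^{-2}Hy-Va\big),\\
H=-\tfrac{\eps^2}{2}\nabla\!\cdot G\nabla+W,\qquad
W=A^2-\rho+\partial_\tau\phi+\tfrac12\nabla\phi\cdot G\nabla\phi,\qquad
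V=G\nabla\phi\cdot\nabla+\tfrac12\nabla\!\cdot G\nabla\phi .
\end{gather*}
The operator $V$ is antisymmetric, so $\cH$ is symmetric. Let $E$ be the Hilbert space with the time independent norm
\[
\|Y\|_E^2=\int wa^2+\eps^2|\nabla a|^2+|\nabla y|^2+\frac{y^2}{w^2}+\frac{\rho_-}{\eps^2}\,y^2 ,
\]
and let $E^*$ be its dual for the $L^2$ pairing. For $\rho\ge-q\ell/2$ the Bernoulli equation gives $W=\eps^2\nabla\!\cdot G\nabla A/2A$ up to the residual, so $W=O_Q(Q^C\eps^2/w^2)$. For $\rho\le-q\ell/4$ we have $W=|\rho|+O_Q(Q^C\eps^{4/3})\ge|\rho|/2$, and $W=|\rho|$ outside $\cB$. Since $\phi=O_Q(Q^C\eps^{4/3})$,
\begin{equation}\label{V}
|\langle a,Vy\rangle|\le Q^C\eps^{1/3}\,\|\sqrt w\,a\|\,\big(\|\nabla y\|+\|y/w\|\big).
\end{equation}
Hence $\cH:E\to E^*$ and any fixed number of its time derivatives are bounded by $Q^C$.

For a lower bound, choose the constant $C'$ so that $f=C'-\beta_\theta$ lies between $1$ and $Cq^{1/3}$. On functions supported in $\rho>-q\ell/2$ we have $H\ge H(Af)/(Af)$, because $Af$ is positive there. By (\ref{bar1}) and (\ref{sizes}) this ratio is at least $c\eps^2q^{-1}(\rho_++\ell)^{-2}-C\eps^21_{\rho>\rho_*}$. On functions supported in $\rho<-q\ell/4$ we have $H\ge|\rho|/2$. A quadratic partition of unity between the two regions costs $C\eps^2(q\ell)^{-2}$ on their overlap, which both bounds absorb. The gradient terms are recovered from $W\ge-Q^C\eps^2/w^2$. Using also $A^2\ge c\rho_+$ and (\ref{V}), we find
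\begin{equation}\label{coer}
\langle Y,(\cH+C_3\mathsf P)Y\rangle\ge Q^{-C}\|Y\|_E^2,\qquad\mathsf PY=(0,y/w),
\end{equation}
with $C_3$ independent of $\eps$.

We are free to change the equation after time $T$. On $[T,T+1]$ we smoothly bring the time argument of all coefficients to rest, and we switch on the term $C_3\chi(\tau)\mathsf P$, with $\chi$ rising from $0$ to $1$. We still call the result $\cH$. For $\tau\ge T+1$ it is constant and positive, so solutions remain bounded in $E$. Take a smooth forcing supported in $0<\tau<T$ and the solution that vanishes in the past, and multiply both by $e^{-\gamma\tau}$ with $\gamma=1/q$. We obtain $Y\in L^2(\mathbb R;E)$ with
\begin{equation}\label{lap}
\cJ(\partial_\tau+\gamma)Y=\cH Y+F .
\end{equation}
In this part $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ include the integration over time, and $\|Y\|_\sigma$ is the norm of $H^\sigma(\mathbb R;E)$. We introduce the density and phase fields $\varrho=2\sqrt w\,a$ and $\varphi=y/\sqrt w$, and the weaker norm
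\[
\|Y\|_*=\|\cJ Y\|_{H^{-1/2}(\mathbb R;E^*)}+\|\varphi\|_{H^{-1/2}(\mathbb R;L^2)} .
\]
Solving (\ref{lap}) for $Y$ with the inverse of $\cH+C_3\mathsf P$ gives
\begin{equation}\label{low}
\|Y\|_{-3/2}\le Q^C\big(\|Y\|_*+\eps^{-1}\|F\|\big).
\end{equation}

Let $\xi$ be the frequency conjugate to $\tau$. Let $p(\xi)$ be a smooth Fourier multiplier, zero for $\xi\le1$ and one for $\xi\ge2$. Set $Y_+=pY$ and $\tilde Y=\xi^{-1/2}pY$. The commutator $[\xi^{-1/2}p,\cH]$ has order $-3/2$ in time, and $[p,\cH]$ is smoothing because $p'$ has compact support. The corresponding norms involve finitely many time derivatives of $\cH$ \cite{HOR}, so they are at most $Q^C$.

Apply $p$ to (\ref{lap}), pair with $Y_+$, and take the imaginary part. The symmetric operators $\cJ\partial_\tau$ and $\cH$ drop out, leaving
\[
\gamma\,|\langle\cJ Y_+,Y_+\rangle|\le Q^C\|Y\|_{-3/2}\|Y\|_{-1/2}+\|F\|\,\|Y\| .
\]
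The left side measures the number of quasiparticles. Next apply $\xi^{-1/2}p$, pair with $\tilde Y$, and take the real part. Since $|\langle\cJ\partial_\tau\tilde Y,\tilde Y\rangle|=|\langle\cJ Y_+,Y_+\rangle|$,
\[
\langle\cH\tilde Y,\tilde Y\rangle\le|\langle\cJ Y_+,Y_+\rangle|+Q^C\|Y\|_{-3/2}\|Y\|_{-1/2}+\|F\|\,\|Y\| .
\]
Because $Y$ is real, $\|Y\|_{-1/2}\le C(\|\tilde Y\|_0+\|Y\|_{-3/2})$. Combining these inequalities with (\ref{coer}) and (\ref{low}), we arrive at
\begin{equation}\label{high}
\|Y\|_{-1/2}^2\le Q^C\big(\|Y\|_*^2+\eps^{-2}\|F\|^2+\|F\|\,\|Y\|\big).
\end{equation}

It remains to estimate $\|Y\|_*$. Let $\Pi$ be the orthogonal projector of $L^2(\mathbb R^3)$ on the polynomials of degree at most $n$, restricted to $B$. At a fixed time the definition of $E$ gives
\[
\int_{\mathbb R^3}\big(\varrho^2+\varphi^2\big)+\int_B\rho|\nabla\varphi|^2+\frac1\ell\int_{\mathbb R^3\setminus B}\varphi^2\le C\|Y\|_E^2 .
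\]
By (\ref{block}), the $L^2$ norm of $(1-\Pi)\varphi$ is therefore at most $C(n^{-1/2}+\eps^{1/3})\|Y\|_E$. For two vectors $Y$ and $Y'$ the pairing of $\cJ Y$ with $Y'$ equals $\frac12\int(\varrho\varphi'-\varphi\varrho')$. Applying the last bound to both $\varphi$ and $\varphi'$ yields
\begin{equation}\label{compact}
\|Y\|_*\le C\|(\Pi\varrho,\Pi\varphi)\|_{H^{-1/2}}+C(n^{-1/2}+\eps^{1/3})\|Y\|_{-1/2}.
\end{equation}

We control the projected fields by testing (\ref{lap}) against classical motions. For a pair $X=(r,\psi)$ of polynomials of degree at most $n$, define
\[
UX=\Big(\frac{Ar}{2w},\ A\psi\Big),\qquad\cA X=(\cL\psi+2C_3\chi\psi,\ -r),\qquad
\mathcal E=\cH U-\cJ U\cA-\cJ\,\partial_\tau U .
\]
Up to the negligible residual and cutoff terms, $H(Af)=-\frac12\eps^2A(Df+2\nabla\alpha\cdot G\nabla f)$. Use (\ref{comp}) as in (\ref{match}), together with $\alpha=O_Q(\ell/w)$. Apart from the terms in $V$, the two components of $\mathcal EX$ are then bounded by $A\ell/w$ and $A\ell/w^2$, times $(Qn)^C$ and the norm of $X$. Such a pair has norm $O(\ell^{1/2})$ in $E^*$. The terms in $V$ are handled by (\ref{V}), since $U$ is bounded into $E$ by $(Qn)^C$. Hence $\mathcal E$ and $\partial_\tau\mathcal E$ are bounded into $E^*$ by $(Qn)^C\eps^{1/3}$.

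Given a polynomial valued test function $X_*(\tau)=(r_*,\psi_*)$, solve $(\partial_\tau-\gamma)X=\cA X+X_*$ backward from $\tau=+\infty$. The propagator of $\cA$ is symplectic, and between any two times its norm is at most $Cn^C\Gamma(1+|\tau-\tau'|)$. Thus $\|X\|_{H^1}\le\Gamma(Qn)^C\|X_*\|$. Pairing (\ref{lap}) with $UX$ and integrating by parts in time gives
\[
\langle\cJ Y,UX_*\rangle=-\langle F,UX\rangle-\langle Y,\mathcal EX\rangle .
\]
The left side equals $\frac12\iint(\varrho\psi_*-\varphi r_*)A/\sqrt w$. The function $A/\sqrt w-1_B$ and its time derivative have spatial $L^2$ norm at most $Q^C\eps^{1/3}$. Taking the supremum over $X_*$ in the unit ball of $H^{1/2}$, we obtain
\begin{equation}\label{mom}
\|(\Pi\varrho,\Pi\varphi)\|_{H^{-1/2}}\le\Gamma(Qn)^C\big(\eps^{1/3}\|Y\|_{-1/2}+\|F\|\big).
\end{equation}

Insert (\ref{compact}) and (\ref{mom}) in (\ref{high}). We take for $n$ a fixed power of $Q$, large enough to absorb the term in $n^{-1/2}$. The terms in $\eps^{1/3}$ are absorbed because $\Gamma\le\eps^{-1/100}$. This leaves
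\[
\|Y\|_{-1/2}^2\le\eps^{-C}\big(\|F\|^2+\|F\|\,\|Y\|\big).
\]
The operator $\cJ$ is bounded on $E$ by $\eps^{-C}$, and (\ref{lap}) controls $\cJ Y$ in $H^{1/2}(\mathbb R;E^*)$. Consequently
\[
\|Y\|^2=\langle\cJ Y,\cJ Y\rangle\le\eps^{-C}\|Y\|_{-1/2}\big(\|Y\|_{-1/2}+\|F\|\big),
\]
and so $\|Y\|\le\eps^{-C}\|F\|$. The weight $e^{-\gamma\tau}$ is harmless on $[0,T]$.

We return to spatial norms at a fixed time. The elementary inequality $\eps\,\partial_\tau\|Z\|\le C(\|Z\|+\|\cT Z\|)$ converts the bound just proved into a uniform one. It also lets us include initial data, by cutting off the solution on $0\le\tau\le\eps$. This proves (\ref{stab}).

To treat the nonlinearity we need (\ref{stab}) in the norm $\Sigma$. We use Heisenberg operators, as in \cite{CAR}. The operator
\begin{equation}\label{heis}
\mathsf B=i\,k(\tau)\cdot x+\tfrac12\eps\,k'(\tau)\cdot\nabla,\qquad k''=-2Gk,
\end{equation}
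commutes with $i\eps\partial_\tau+\frac12\eps^2\nabla\!\cdot G\nabla+\rho$. The equation for $k$ is (\ref{hydro}) in degree one. Six independent operators $\mathsf B$ therefore span the $x_j$ and $\eps\partial_j$, with coefficients at most $C\Gamma$ in both directions. The commutator of $\mathsf B$ with the remaining terms of $\cT$ has order zero, with smooth compactly supported coefficients bounded by $\eps^{-C}$. Applying (\ref{stab}) to $Z$, $\mathsf BZ$ and $\mathsf B\mathsf B'Z$ in turn gives (\ref{stab}) in $\Sigma$.

Now take $Z=u-u_a$. At $\tau=0$ both $u_0$ and $u_a$ are real and nonnegative, and
\[
\big(H_0+u_a(u_a+u_0)\big)Z=\pm R,\qquad H_0=-\tfrac{\eps^2}{2}\nabla\!\cdot G\nabla+u_0^2-\rho .
\]
We have $H_0\ge0$, because $H_0u_0=0$ with $u_0>0$. Since $u_a^2\ge c\rho_+$, for a small constant $c'$
\[
H_0+u_a^2\ge c'H_0+u_a^2\ge c'\big(-\tfrac{\eps^2}{2}\nabla\!\cdot G\nabla+|\rho|\big)\ge c\eps^2 .
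\]
Elliptic regularity for the harmonic oscillator then gives $\|Z(0)\|_\Sigma\le\eps^{M-C}$. The space $\Sigma$ is an algebra in three dimensions. As long as $\|Z\|_\Sigma\le1$, we therefore have $\|\cT Z\|_\Sigma\le\|R\|_\Sigma+\eps^{-C}\|Z\|_\Sigma^2$, and
\[
\sup\|Z\|_\Sigma\le\eps^{M-C}+\eps^{-C}\sup\|Z\|_\Sigma^2 .
\]
We fix $M$ large compared with this numerical exponent, and then fix $\theta$. By continuity the solution exists on $[0,T]$ and satisfies $\|Z\|_\Sigma\le\eps$. With (\ref{ua}), this proves Theorem 1.

The proof allows any initial value within $\eps^M$ of $u_0$ in $\Sigma$. For such a statement some stability condition is unavoidable. Indeed the displacement $e^{\mathsf B/\eps}$ maps solutions of (\ref{GP}) to solutions. If $k$ can grow exponentially, a displacement that is initially a power of $\eps$ becomes of order one after a time $O(\ln(1/\eps))$.

We next apply Theorem 1 to periodic shape oscillations. Choose positive functions $\lambda_j$ of $\Omega t$ that are switched on smoothly and become periodic. They may differ from one axis to another. The trap that produces this motion is read off from (\ref{lambda}), and it is confining if the motion is slow or weak. After a constant rescaling of $\Omega$ we have $G(\tau)=\mathcal G(\Omega\tau)$, where $\mathcal G$ is $2\pi$-periodic for large argument. We suppose that there $|\mathcal G^{(k)}|\le C_k\eta$ for $k\ge1$, with an amplitude $0<\eta\le1$. The constants $C_k$ are arbitrary.

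\emph{Theorem 2.} Fix $\Omega_*>0$ and $p\ge1$. There are constants $C_p$ and $p'$ with the following property. For each $\Omega_0\le\Omega_*$, all $\Omega\in[\Omega_0/2,\Omega_0]$ outside a set of relative measure at most $C_p\sqrt\eta\,\Omega_0^{\,p}$ satisfy
\begin{equation}\label{poly}
\Gamma(n,T)\le C(\Omega,\eta)\,[(1+n)(1+T)]^{p'}\qquad\text{for all }n,T .
\end{equation}
For these frequencies there is $\theta>0$ such that (\ref{main}) holds for $0\le\tau\le\eps^{-\theta}$ and all small $\eps$.

The last assertion follows from (\ref{poly}) and Theorem 1 with $\theta\le\delta=1/(400p')$. To prove (\ref{poly}) we treat each space $V_n$ separately. The constants $V_0$ contribute a factor $1+T$, and the switching period a power of $n$. For $n\ge1$ we must study $\psi''+\sigma\cL(\vartheta)\psi=0$, where $\vartheta=\Omega\tau$, $\sigma=\Omega^{-2}\in[S,4S]$ and $S=\Omega_0^{-2}$. The argument is a quantitative form of Krein's principle that an instability requires a resonance between modes of opposite signature \cite{YS}. Set
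\[
K=1+Sn,\qquad\delta_n=\sqrt\eta\,K^{-p-10}.
\]
We may assume that $\delta_nK^4$ is small for all $n$. Otherwise the theorem is empty for a suitable $C_p$.

On $2\pi$-periodic functions with values in $V_n$, let $\xi=-i\partial_\vartheta+\kappa$ with $0\le\kappa\le1$. Let $\Pi_+$ and $\Pi_-$ project on the Fourier indices $k\ge0$ and $k<0$, where $\xi\ge0$ and $\xi\le0$ respectively. Denote by $\sigma_j^\pm(\kappa)$ the min-max values of $\|\xi\psi\|^2/\langle\psi,\cL\psi\rangle$ on the range of $\Pi_\pm$. Each $\sigma_j^+$ is nondecreasing in $\kappa$, and each $\sigma_j^-$ is nonincreasing.

We discard $\sigma$ if, for some $n,\kappa,j,j'$, it lies within $\delta_n$ of both $\sigma_j^+(\kappa)$ and $\sigma_{j'}^-(\kappa)$. By the opposite monotonicities, a given triple $(n,j,j')$ discards a set of diameter at most $2\delta_n$. By (\ref{block}) and $\dim V_n\le Cn^2$, at most $CK^4$ curves of each sign come below $4S+1$. The discarded measure is thus at most $C\sum_n\delta_nK^8\le C\sqrt\eta\,S^{-p-2}$, which gives the stated bound.

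Fix a remaining $\sigma$. By (\ref{block}) and the energy inequality, all growth rates are below a constant $\gamma_0$. We claim that for $0<\gamma\le\gamma_0$ and every $\kappa$,
\begin{equation}\label{res}
\big\|[(\xi-i\gamma)^2-\sigma\cL]^{-1}\big\|\le K^2/(\gamma\delta_n^2).
\end{equation}
Suppose, on the contrary, that $\|\psi\|=1$ and that $f=[(\xi-i\gamma)^2-\sigma\cL]\psi$ has norm at most $\gamma\delta_n^2K^{-2}$. The equation and (\ref{block}) give $\|\xi^2\psi\|\le CK^2$ and $cK\le\|\xi\psi\|^2\le CK^2$. H\"older's inequality then yields
\begin{equation}\label{action}
\langle\psi,|\xi|\psi\rangle\ge\|\xi\psi\|^3/\|\xi^2\psi\|\ge cK^{-1/2}.
\end{equation}
The operator $(\sigma\cL)^{-1}$ and its derivatives are $O(1/K)$. Iterating $\psi=(\sigma\cL)^{-1}[(\xi-i\gamma)^2\psi-f]$ therefore gives $\|\psi\|_{H^{-2j}}\le C_j(K^{-j}+\|f\|)$ for every $j$. The nonzero Fourier coefficients of $\cL$ decay rapidly and carry a factor $\eta$, so
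\[
\|\sigma\Pi_\pm\cL\Pi_\mp\psi\|\le C_j\,\eta K^2\|\psi\|_{H^{-2j}} .
\]
For large $j$, the two parts $\psi_\pm=\Pi_\pm\psi$ thus satisfy
\begin{equation}\label{split}
\big\|\Pi_\pm[(\xi-i\gamma)^2-\sigma\cL]\psi_\pm\big\|\le C\delta_n^2 .
\end{equation}
Pair (\ref{split}) with $\psi_\pm$ and take imaginary parts. With (\ref{action}) this gives $\gamma\le C\delta_n^2K^{1/2}$. We may then drop $\gamma$ from (\ref{split}), at the price of replacing its right side by $C\delta_n^2K^2$.

For one of the two signs, $\sigma$ is farther than $\delta_n$ from all the $\sigma_j^\pm(\kappa)$. The corresponding part of $\psi$ has norm at most $C\delta_nK^2$, and it contributes at most $C\delta_nK^3$ to the left side of (\ref{action}). Hence $|\langle\psi,\xi\psi\rangle|\ge cK^{-1/2}$. But the imaginary part of the full equation gives $2\gamma|\langle\psi,\xi\psi\rangle|\le\|f\|\le\gamma\delta_n^2$, a contradiction. The operator has index zero, so (\ref{res}) follows.

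In particular no Floquet solution grows exponentially. By the Bloch transform and Plancherel's theorem, (\ref{res}) bounds the causal solution of the forced equation in $L^2$ with the weight $e^{-\gamma\vartheta}$. We apply this to a free solution cut off smoothly over one unit of $\vartheta$, taking $\gamma$ of order $1/(1+\Omega T)$. This bounds $\psi$ in $L^2$ over the time interval by powers of $K$ and $1+T$, with a constant depending on $\eta$. The equation gives a similar bound for $\psi''$, and hence pointwise bounds for $\psi$ and $\psi'$. This proves (\ref{poly}).

To summarize, the scaling solution approximates the Gross-Pitaevskii wave function to order $(\hbar\bar\omega/\mu)^{2/3}$ over a time that is a power of $\mu/\hbar\bar\omega$, provided that finitely many classical modes are not strongly amplified. For periodic shape oscillations this covers a number of periods that is also a power of $\mu/\hbar\bar\omega$, at fixed amplitude. The excluded frequencies form a fraction smaller than any power of $\Omega$ for slow oscillations of any amplitude, and a fraction $O(\sqrt\eta)$ for weak ones. The exponent $\theta$ produced by the proof is very small, so the result is asymptotic and gives no numerical lifetime for a given experiment. Sudden jumps of the trap, unbounded expansions and effects beyond mean field theory are outside its scope.

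\end{document}
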